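\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\x}{\times}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}

\title{Scalars in a Tangent Category:\\ Local solutions, curve objects, and differential bundle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cockett, Cruttwell, and Lemay proved that a differential curve object is a commutative rig which acts on every differential bundle. They assume that time is a differential object, that solutions of all systems are unique, and that linear systems can be solved for all time. We replace these assumptions by a necessary and sufficient condition. A Cartesian tangent category in which idempotents split has such a rig of scalars if and only if, for some dynamical system serving as time, the Euler vector fields of tangent bundles have fibrewise local solutions which are unique to first order.

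In particular, every linearly complete curve object produces a rig of scalars, whether or not it is a differential object. This applies in every characteristic, whereas we show that differential curve objects exist only in characteristic zero. The rig is a retract of the tangent space of time, and we give examples in which it is strictly smaller.
\end{abstract}

\section{Introduction}

The axioms of a tangent category allow tangent vectors to be added, but they provide no scalars by which to multiply them. Cockett, Cruttwell, and Lemay \cite{CCL} discovered that scalars can be extracted from differential equations. Their main theorem \cite[Theorem 5.39, Proposition 5.40]{CCL} says that a \emph{differential curve object} is a commutative differential rig, that every differential bundle is a module over it, and that the linear bundle maps are those which preserve the action. A differential curve object is an object of times $C$ for which solutions are unique, for which linear systems are solvable for all time, and which carries a compatible differential object structure.

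These hypotheses are restrictive. The last one excludes the curve object $D_\infty$ of synthetic differential geometry \cite[Remark 5.16]{CCL}. Together they force every positive integer to be invertible (Corollary \ref{corChar}). They also concern global solutions, while the basic existence and uniqueness theorems for differential equations are local.

This paper determines what is really needed. A \textbf{weak curve object} is a dynamical system for which one fixed equation, such as $\dot v=v$ or $\ddot v=0$, has local solutions in the fibres of each tangent bundle, these being unique to first order at the initial time. Our main result, Theorem \ref{thmMain}, is that when idempotents split, \emph{a rig of scalars exists if and only if a weak curve object exists}. Consequently every linearly complete curve object yields a rig of scalars, and so does any object of times satisfying local existence and uniqueness (Corollary \ref{corCurve}). If time is a differential object, no idempotent has to be split and the rig is time itself (Corollary \ref{corDiff}). This recovers the theorem of \cite{CCL}. It also resolves a difficulty recorded after Proposition 5.34 of that paper, namely whether the action can be developed directly from the equation $\ddot v=0$.

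One would expect the rig to be the tangent space of $C$ at the initial time. We show that this is false, even for a curve object which solves every system (Examples \ref{exTwo} and \ref{exBig}), and we prove it under additional assumptions (Proposition \ref{propTangentSpace}). In general the rig is cut out by an idempotent, and finding this idempotent is the main step of the proof.

The idea of differentiating an exponential flow to obtain an action comes from \cite{CCL}; see also Lemay \cite{Lemay}. Gallagher, Lucyshyn-Wright, and MacAdam \cite{GLM} proposed describing scalars by a universal property, and Section \ref{secUnits} follows that idea. Recent work takes the relevant objects as given: Aintablian and Blohmann \cite{AB} postulate a ring acting on the tangent bundles, and Lanfranchi \cite{Lan} obtains rigs from classifiers of linear endomorphisms when these exist. Curve objects are studied further in \cite{CL,CL2}. To our knowledge, the hypotheses under which \cite{CCL} constructs scalars have not previously been weakened.

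Section \ref{secBundles} reviews differential bundles and the universal property of scalars. Section \ref{secLocal} introduces local solutions and weak curve objects, and Section \ref{secMain} proves the main theorem. Section \ref{secCurve} applies it to curve objects and shows that none of its hypotheses can be omitted.

\section{Differential bundles and scalar units}\label{secBundles}

\subsection{Preliminaries on tangent categories}

Throughout, $\X$ is a Cartesian tangent category \cite{CC14} with structure maps $p,0,+,\ell,c$. Negatives are not assumed. Composition is diagrammatic: $fg$ means $f$ and then $g$. A point $a:1\to A$ is often identified with the constant map $!a:X\to A$.

For a differential bundle $(q:A\to M,\sigma,\zeta,\lambda)$, we write $A_n$ for the $n$-th fibre power and put
\[ \mu:=\la\pi_00,\pi_1\lambda\ra T(\sigma):A_2\to TA. \]
A differential object is a differential bundle over $1$. In that case universality of the lift says that $\mu$ is invertible, and we write $\mu^{-1}=\la p,\hat p\ra$. We use the following facts from \cite[Section 2]{CC18}.

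\begin{enumerate}[(B1)]
\item Call $w:X\to TA$ \textbf{vertical} if $wT(q)=wpq0$. Such a map is $\la wp,\{w\}\ra\mu$ for a unique $\{w\}:X\to A$. The maps $\mu$ and $T(\mu)$ are monic, and $\lambda=\la q\zeta,1\ra\mu$. Hence $\lambda$ and $T(\lambda)$ are monic, and a vertical $w$ with $wp$ in the zero section equals $\{w\}\lambda$.
\item The following are differential bundles: $p:TM\to M$ with lift $\ell$; $T(q)$ with lift $T(\lambda)c$; and $q\x1:A\x X\to M\x X$ with lift $\lambda\x0$.
\item Call a map $f:A\to B$ of total spaces \textbf{linear} if $\lambda T(f)=f\lambda$. Composing with $p$ gives $q\zeta f=fq\zeta$, so $f$ is a bundle morphism. Linear maps preserve zeros and sums, and $\mu T(f)=(f\x f)\mu$. Hence $\{wT(f)\}=\{w\}f$ for vertical $w$.
\end{enumerate}

Unless stated otherwise, $TM$ carries the lift $\ell$. Every map $T(g)$ is linear, as is $p0:TM\to TM$. The map $\lambda:A\to TA$ is linear for both lifts on $TA$, since $\lambda T(\lambda)=\lambda\ell=\lambda\ell c$. Naturality of $\ell$ and the equation $0\ell=0T(0)$ give
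\begin{equation}\label{eqMuEll}
\mu\ell=\la\pi_00T(0),\pi_1\lambda T(\lambda)\ra T^2(\sigma)=\la\pi_00,\pi_1\lambda\ra T(\mu).
\end{equation}
The next lemma is a form of \cite[Proposition 2.9]{CC17}.

\begin{lemma}\label{lemBracket}
If $A$ and $B$ are differential bundles and $h:B\to TA$ is linear and vertical, then $\{h\}:B\to A$ is linear.
\end{lemma}
\begin{proof}
Write $h=\la hp,\{h\}\ra\mu$. By \eqref{eqMuEll}, the equation $\lambda T(h)=h\ell$ reads
\[ \la\lambda T(hp),\lambda T(\{h\})\ra T(\mu)=\la hp0,\{h\}\lambda\ra T(\mu). \]
Cancel $T(\mu)$ and compare second components.
\end{proof}

\subsection{Scalar units}\label{secUnits}

For a differential object $R$, we regard $R\x X$ as a bundle over $X$ with lift $\lambda\x0$. The property below is proved for differential curve objects in \cite[Lemma 5.37]{CCL}; compare \cite{GLM}.

\begin{definition}
A \textbf{scalar unit} is a differential object $R$ with a point $u:1\to R$ such that, for every differential bundle $A$ and every $a:X\to A$, there is exactly one linear map $\hat a:R\x X\to A$ with $\la u,1\ra\hat a=a$.
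\end{definition}

Taking $X=1$ shows that scalar units are unique up to linear isomorphism.

A map $\odot^A:R\x A\to A$ with $\odot^Aq=\pi_1q$ is \textbf{bilinear} if
\[ (\lambda\x0)T(\odot^A)=\odot^A\lambda=(0\x\lambda)T(\odot^A). \]
By (B3) it is then additive in each variable. We write $r\cdot a$ for $\la r,a\ra\odot^A$. A \textbf{differential rig} is a differential object with a bilinear monoid structure. A \textbf{differential module} over it is a differential bundle with a bilinear, unital, associative action. The following proposition says that the conclusion of the theorem of \cite{CCL} amounts to being a scalar unit.

\begin{proposition}\label{propUnit}
For a differential object $R$ with a point $u$, the following are equivalent:
\begin{enumerate}[(i)]
\item $(R,u)$ is a scalar unit;
\item $R$ is a commutative differential rig with unit $u$, and every differential bundle $A$ is a differential $R$-module, in such a way that $\odot^R$ is the multiplication and linear maps preserve the actions.
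\end{enumerate}
In this case the actions are unique, and every map of total spaces which preserves them is linear.
\end{proposition}
\begin{proof}
Assume (i). We must take $\odot^A:=\widehat{1_A}$. This is a bundle morphism, and evaluating at $u$ gives $\odot^Aq=\pi_1q$. Both sides of each of the equations
\[ (r\cdot a)f=r\cdot(af)\quad(f\text{ linear}),\qquad r\cdot u=r,\qquad (r\cdot s)\cdot a=r\cdot(s\cdot a) \]
are linear in $r$ and agree at $r=u$, so these equations hold.

For linearity in $A$, put $h:=(0\x\lambda)T(\odot^A)$. Then
\begin{align*}
hT(\lambda)c&=(0T(\lambda)c\x\lambda T(0)c)T^2(\odot^A)&&\text{(linearity in $R$, naturality of $c$)}\\
&=(\lambda T(0)\x0T(\lambda))T^2(\odot^A)&&\text{($0c=T(0)$, naturality of $0$)}\\
&=(\lambda\x0)T(h).
\end{align*}
Thus $h$ and $\odot^A\lambda$ are both linear maps from $R\x A$ to the bundle $T(q)$. Both restrict to $\lambda$ at $u$, so they are equal. In particular $s\cdot r$ is linear in $r$. It equals $s$ at $r=u$, so $s\cdot r=r\cdot s$. This proves (ii).

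Assume (ii). The map $(1\x a)\odot^A$ is a linear extension of $a$. Since $\pi_0:R\x X\to R$ is linear, $\pi_0\cdot\la u,\pi_1\ra=1_{R\x X}$. Hence every linear $h:R\x X\to A$ equals $\pi_0\cdot(\la u,\pi_1\ra h)$, which proves (i).

Finally, linearity in $R$, evaluated at $u$, gives $\lambda=\la u\lambda,0\ra T(\odot^A)$. So if $\odot^Af=(1\x f)\odot^B$, then $\lambda T(f)=f\la u\lambda,0\ra T(\odot^B)=f\lambda$.
\end{proof}

Since $\odot^A$ is linear in $R$, it preserves $\mu$:
\begin{equation}\label{eqActMu}
\la\la r,s\ra\mu,a0\ra T(\odot^A)=\la r\cdot a,s\cdot a\ra\mu.
\end{equation}

\section{Local solutions to dynamical systems}\label{secLocal}

\subsection{Local solutions and their derivatives}

Fix a dynamical system $(C,c_1,c_0)$, that is, an object $C$ with a vector field $c_1$ and a point $c_0$. Following \cite{CCL}, a \textbf{system} $(M,V,g)$ consists of a vector field $V$ on $M$ and a map $g:X\to M$. A (global) \textbf{solution} is a map $\gamma:C\x X\to M$ with
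\[ \la c_0,1\ra\gamma=g,\qquad (c_1\x0)T(\gamma)=\gamma V. \]
We call $C$ \textbf{preinitial} if each system has at most one solution. To speak of local solutions we need open subobjects; see \cite{CL} for a study of these in tangent categories.

\begin{definition}
A \textbf{class of open maps} is a class of monics which contains the isomorphisms and is closed under composition, such that for each member $m:W\to Y$:
\begin{enumerate}[(i)]
\item pullbacks of $m$ along all maps exist and are in the class;
\item the naturality square $T(m)p=pm$ is a pullback.
\end{enumerate}
\end{definition}

We fix such a class. The isomorphisms always form one, the \textbf{trivial class}, so this is no restriction on $\X$. If $m$ is open then so are $T(m)$ and $T^2(m)$; in particular they are monic.

\begin{definition}
A \textbf{neighbourhood} for $X$ is an open map $m:W\to C\x X$ such that $\la c_0,1\ra=om$ for some $o:X\to W$. It has a unique vector field $c_W$ with $c_WT(m)=m(c_1\x0)$. A \textbf{local solution} of $(M,V,g)$ is a map $\gamma:W\to M$, defined on a neighbourhood, with $o\gamma=g$ and $c_WT(\gamma)=\gamma V$. We call $C$ \textbf{locally preinitial} if any two local solutions of a system agree on some neighbourhood contained in both domains.
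\end{definition}

For the trivial class these are the global notions.

The tangent space of $C$ at $c_0$ need not exist as an object, so we use its generalized elements:
\[ K(Y):=\{r:Y\to TC\mid rp=c_0\},\qquad \tau:=c_0c_1\in K(1). \]
Let $\gamma:W\to M$ be a local solution. For $r\in K(Y)$ and $x:Y\to X$, the map $\la r,x0\ra:Y\to T(C\x X)$ lies over $xom$. It therefore factors through $T(m)$ by a unique map $(r,x)_W:Y\to TW$. Put
\[ d\gamma(r,x):=(r,x)_WT(\gamma):Y\to TM. \]
Two local solutions \textbf{agree to first order} if they give the same $d\gamma(r,x)$ for all $Y$, $r$, and $x$.

\begin{lemma}\label{lemLocal}
Let $\gamma:W\to M$ be a local solution of $(M,V,g)$.
\begin{enumerate}[(i)]
\item $d\gamma(\tau,x)=xgV$.
\item If $f:M\to M'$ satisfies $VT(f)=fV'$, then $\gamma f$ is a local solution of $(M',V',gf)$, and $d(\gamma f)(r,x)=d\gamma(r,x)T(f)$.
\item Let $y:X'\to X$, let $m':W'\to C\x X'$ be a neighbourhood, and suppose $m'(1\x y)=y'm$. Then $y'\gamma$ is a local solution of $(M,V,yg)$, and $d(y'\gamma)(r,x)=d\gamma(r,xy)$.
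\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $(\tau,x)_W=xoc_W$, and (ii) is immediate. Part (iii) follows from
\[ o'y'=yo,\qquad c_{W'}T(y')=y'c_W,\qquad (r,x)_{W'}T(y')=(r,xy)_W, \]
each of which is checked by composing with the monic $m$ or $T(m)$.
\end{proof}

In (iii) we may always take for $m'$ the pullback of $m$ along $1\x y$; we call the result the \textbf{reindexing} of $\gamma$ along $y$. The case $y=1$ shows that shrinking $W$ does not change $d\gamma$.

\subsection{Weak curve objects}

Only one equation will have to be solved, and there is some freedom in choosing it.

\begin{definition}
A \textbf{test} is a matrix $N=(N_{ij})_{0\le i,j<n}$ of natural numbers with a chosen entry $N_{i_0j_0}=1$. For a differential bundle $A$, the \textbf{test field} $V_N$ on $A_n$ is given by
\[ V_NT(\pi_i)=\Big\la\pi_i,\sum_jN_{ij}\pi_j\Big\ra\mu. \]
The \textbf{test system} on $A$ is $(A_n,V_N,\iota)$, where $\iota:A\to A_n$ is the identity in position $j_0$ and zero elsewhere. A local solution $\gamma$ of a system $(A_n,V_N,g)$ is \textbf{fibrewise} if its base point does not move, that is, $\gamma\pi_0q=m\pi_1g\pi_0q$.
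\end{definition}

\begin{example}
The \textbf{Euler test} is $N=(1)$. Its field is the Euler vector field $\la1,1\ra\mu$, and its equation is $\dot v=v$. The \textbf{uniform motion test} is $N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Its system is $(A_2,\la\mu,\pi_10\ra,\la q\zeta,1\ra)$, and its equation is $\ddot v=0$.
\end{example}

\begin{definition}\label{defWeak}
The dynamical system $C$ is a \textbf{weak curve object} for the test $N$ if, for every object $M$:
\begin{itemize}
\item \textbf{(Existence)} the test system on $TM$ has a fibrewise local solution;
\item \textbf{(Uniqueness)} any two fibrewise local solutions of a system $(T_nM,V_N,g)$ agree to first order.
\end{itemize}
\end{definition}

\begin{lemma}\label{lemPreinitial}
If $C$ is locally preinitial and the test system on each $TM$ has a local solution, then $C$ is a weak curve object.
\end{lemma}
\begin{proof}
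(Uniqueness) holds because $d\gamma$ is unchanged by shrinking. Let $\gamma$ be a local solution of the test system on $TM$. Since $V_NT(\pi_0p)=\pi_0p0$, the map $\gamma\pi_0p$ is a local solution of $(M,0,p)$. So is $m\pi_1p$. They agree on a smaller neighbourhood, and there $\gamma$ is fibrewise.
\end{proof}

\begin{example}
Consider locally analytic manifolds over the $2$-adic field $\mathbb Q_2$, with the open embeddings. The line, with its constant vector field, is not preinitial, as it carries locally constant functions which are not constant. It is locally preinitial, because a system determines the power series of its solution at each point $(0,x)$. Uniform motion is solved by $(t,v)\mapsto(tv,v)$, so the line is a weak curve object.
\end{example}

\section{Scalars from a weak curve object}\label{secMain}

In the first two subsections, $C$ is a weak curve object for a test $N$.

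\subsection{The action of tangent vectors to time}

For each $M$, choose a fibrewise local solution $\gamma_M:W\to T_nM$ of the test system on $TM$, and put $E_M:=\gamma_M\pi_{i_0}:W\to TM$. Let $r\in K(X)$ and $v:X\to TM$. Since $E_Mp=m\pi_1p$, we have $(r,v)_WT(E_M)T(p)=vp0$. So $(r,v)_WT(E_M)$ is vertical, and we may define
\[ r*v:=\{(r,v)_WT(E_M)\}:X\to TM. \]
By (Uniqueness) this is independent of the choice of $\gamma_M$. It commutes with precomposition by maps into $X$, and $(r*v)p=vp$.

\begin{lemma}\label{lemNatural}
If $f:TM\to TM'$ is linear, then $(r*v)f=r*(vf)$. Moreover $r*(x0)=x0$ for every $x:X\to M$.
\end{lemma}
\begin{proof}
By (B3), the fibre power $f_n:T_nM\to T_nM'$ preserves the test fields, and $\iota f_n=f\iota$. Hence $\gamma_Mf_n$ and the reindexing of $\gamma_{M'}$ along $f$ are fibrewise local solutions of $(T_nM',V_N,f\iota)$. By (Uniqueness) and Lemma \ref{lemLocal},
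\[ d\gamma_M(r,v)T(f_n)=d\gamma_{M'}(r,vf). \]
Composing with $T(\pi_{i_0})$ and taking brackets gives the first claim. For the second, take $f=p0$ and $v=x0$.
\end{proof}

We now extend $*$ to an arbitrary differential bundle $q:A\to M$, although we have assumed nothing about solutions on $A$. For $a:X\to A$, let $w:=r*(a\lambda):X\to TA$. Then $wp=aq\zeta$, and Lemma \ref{lemNatural} gives $wT(q)=r*(aq0)=aq0$. By (B1), the map $r*a:=\{w\}$ is the unique one satisfying
\begin{equation}\label{eqExtend}
(r*a)\lambda=r*(a\lambda).
\end{equation}
For $A=TM$ this agrees with the previous definition, because $\ell$ is linear.

\begin{proposition}\label{propStar}
The operation $*$ commutes with precomposition and satisfies $(r*a)q=aq$. Moreover:
\begin{enumerate}[(i)]
\item $(r*a)f=r*(af)$ for every linear map $f$ of differential bundles;
\item $\tau*a=a$;
\item $(r*s)*a=r*(s*a)$ for $r,s\in K(X)$;
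\item if $B$ is a differential bundle, $r\in K(B)$ is linear, and $a:B\to A$ factors through the projection of $B$, then $r*a:B\to A$ is linear.
\end{enumerate}
\end{proposition}
\begin{proof}
The first two assertions are clear from the construction. For (i),
\[ (r*a)f\lambda=(r*(a\lambda))T(f)=r*(af\lambda)=(r*(af))\lambda, \]
and $\lambda$ is monic. By \eqref{eqExtend} and Lemma \ref{lemBracket}, it suffices to prove (ii)--(iv) when $a$ is a map $v$ into a tangent bundle $TM$.

(ii) By Lemma \ref{lemLocal}(i), $\tau*v=\{v\iota V_NT(\pi_{i_0})\}=N_{i_0j_0}v=v$.

(iii) If $P$ is a product, or a fibre product preserved by $T$, then (i) for the maps $T(\pi_i)$ shows that $r*(-)$ acts componentwise on $TP$. This has two consequences. First, $r*\la s,v0\ra=\la r*s,v0\ra$. As $T(m)$ is linear and monic,
\[ r*(s,v)_W=(r*s,v)_W. \]
Second, if $w:X\to T(TM)$ is vertical, then
\[ r*w=r*\big(\la wp0,\{w\}\ell\ra T(+)\big)=\la wp0,(r*\{w\})\ell\ra T(+), \]
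so that $\{r*w\}=r*\{w\}$. Since $T(E_M)$ is linear, we obtain
\[ (r*s)*v=\big\{(r*(s,v)_W)T(E_M)\big\}=\big\{r*\big((s,v)_WT(E_M)\big)\big\}=r*(s*v). \]

(iv) Since $v$ factors through the projection of $B$, we have $\lambda T(v)=v0$. Hence $\lambda T(v0)=v0T(0)=v0\ell$, so $\la r,v0\ra$ is linear. As $T(m)$ is linear and $T^2(m)$ is monic, $(r,v)_W$ is linear. So $(r,v)_WT(E_M)$ is linear, and Lemma \ref{lemBracket} applies.
\end{proof}

\subsection{The object of scalars}

Proposition \ref{propStar} makes $K(X)$ a semigroup with left unit $\tau$. In general $\tau$ is not a right unit (Example \ref{exBig}). The next lemma shows that a right unit law is all that is missing.

\begin{lemma}\label{lemRecognize}
Let $R$ be a differential object with a point $u$, and let $\nu:R\to TC$ be linear with $u\nu=\tau$. If $\nu*u=1_R$, then $(R,u)$ is a scalar unit, with $r\cdot a=(r\nu)*a$.
\end{lemma}
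\begin{proof}
As $\nu$ is a bundle morphism, $\nu p$ is constant, so $\nu\in K(R)$. Given $a:X\to A$, put $\hat a:=(\pi_0\nu)*(\pi_1a)$. By Proposition \ref{propStar}(iv) and (ii), this is linear and $\la u,1\ra\hat a=a$.

In the bundle $R\x X$ we have $(\pi_0\nu)*\la u,\pi_1\ra=1_{R\x X}$. Indeed, the first component is $\pi_0(\nu*u)=\pi_0$ because $\pi_0$ is linear, and the second is $\pi_1$ because $*$ preserves fibres. So any linear $h$ with $\la u,1\ra h=a$ satisfies
\[ h=\big((\pi_0\nu)*\la u,\pi_1\ra\big)h=(\pi_0\nu)*(\pi_1a)=\hat a.\qedhere \]
\end{proof}

We therefore look for an object representing those $r\in K(X)$ with $r*\tau=r$. Reindexing $\gamma_C$ along $\tau:1\to TC$ and composing with $\pi_{i_0}$ gives an open map $m:U\to C$, a point $o$ of $U$ with $om=c_0$, and a map
\[ E:U\to TC\qquad\text{with } Ep=c_0. \]
Then $T(E)$ is vertical, and $\{T(E)\}\in K(TU)$ is linear by Lemma \ref{lemBracket}. Each $r\in K(X)$ factors uniquely as $\tilde rT(m)$. Let $\phi:TU\to TU$ be the factorization of $\{T(E)\}$; it is linear, since $T^2(m)$ is monic. By Lemma \ref{lemLocal}(iii), $\tilde r\{T(E)\}=r*\tau$, that is,
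\begin{equation}\label{eqPhi}
\tilde r\phi=\widetilde{r*\tau}.
\end{equation}

\begin{proposition}\label{propSplit}
The map $\psi:=\phi\phi$ is idempotent. If it splits through an object $R$, then $R$ is a scalar unit. Moreover, the linear map $\nu:R\to TC$ with $u\nu=\tau$ identifies maps $X\to R$ with those $r\in K(X)$ for which $r*\tau=r$.
\end{proposition}
\begin{proof}
By Proposition \ref{propStar}, $(r*\tau)*\tau=r*(\tau*\tau)=r*\tau$. So \eqref{eqPhi} gives $\tilde r\phi\phi=\tilde r\phi$ for all $r$. Since $\phi$ is itself of the form $\tilde r$, we get $\psi\phi=\psi$, and hence $\psi\psi=\psi$.

Suppose $\psi=\rho\kappa$, with $\kappa:R\to TU$ and $\kappa\rho=1_R$. Then $\kappa\psi=\kappa$, $\kappa\phi=\kappa$, and $\kappa p=o$. The map $\psi$ is linear over the constant map $o$. Hence it fixes $o0$ and $(\kappa\x\kappa)+$, while $T(\psi)$ fixes $\kappa\ell$. So there are unique maps $\zeta,\sigma,\lambda$ with
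\[ \zeta\kappa=o0,\qquad\sigma\kappa=(\kappa\x\kappa)+,\qquad\lambda T(\kappa)=\kappa\ell. \]
The equational axioms of a differential bundle over $1$ follow from those of $TU$, by cancelling the split monics $\kappa$, $T(\kappa)$, and $T^2(\kappa)$.

For universality, $\mu_RT(\kappa)=(\kappa\x\kappa)\mu$ shows that $\mu_R$ is monic. The map $T(\kappa)$ is vertical, and $\{T(\kappa)\}\psi=\{T(\kappa\psi)\}=\{T(\kappa)\}$. So $\{T(\kappa)\}=\hat p\kappa$ for some $\hat p:TR\to R$, and
\[ \la p,\hat p\ra\mu_RT(\kappa)=\la T(\kappa)p,\{T(\kappa)\}\ra\mu=T(\kappa). \]
Thus $\la p,\hat p\ra\mu_R=1$, and $\mu_R$ is invertible. So $R$ is a differential object and $\kappa$ is linear.

Put $u:=\tilde\tau\rho$ and $\nu:=\kappa T(m)$, which is a linear monic. By \eqref{eqPhi}, $\tilde\tau\phi=\tilde\tau$, so $u\nu=\tau$. Again by \eqref{eqPhi}, the equation $\kappa\phi=\kappa$ says that $\nu*\tau=\nu$. Hence
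\[ (\nu*u)\nu=\nu*(u\nu)=\nu*\tau=\nu. \]
So $\nu*u=1_R$, and Lemma \ref{lemRecognize} applies.

Finally, if $r$ factors through $\nu$ then $r*\tau=r$. Conversely, $r*\tau=r$ gives $\tilde r\psi=\tilde r$, so $r$ factors through $\nu$.
\end{proof}

\subsection{The main theorem}

For the converse, a scalar unit can serve as time. On a differential object with a point $u$, write $\partial:=\la1,u\ra\mu$ for the constant vector field.

\begin{proposition}\label{propConverse}
Let $(R,u)$ be a scalar unit. Then $(R,\la1,1\ra\mu,u)$ is a weak curve object for the Euler test, and $(R,\partial,\zeta)$ is one for uniform motion. On every differential bundle $A$, the respective test systems have the global solutions $\odot^A$ and $\la\odot^A,\pi_1\ra$.
\end{proposition}
\begin{proof}
These maps are fibrewise. The initial conditions are $u\cdot a=a$ and $\zeta\cdot a=aq\zeta$. The differential conditions follow from \eqref{eqActMu} with $s=r$ and with $s=u$, respectively.

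In both cases, the map $l:=\la c_0,1\ra\mu:R\to TR$ is linear by \eqref{eqMuEll}, and $ul=\tau$. Each $r\in K(Y)$ has the form $sl$ with $s:Y\to R$, so $r=(s\cdot u)l=s\cdot\tau$. Let $\gamma$ be a local solution of any system $(M,V,g)$. The action is preserved by the linear maps $T(\pi_i)$, $T(m)$, and $T(\gamma)$, and it fixes zero vectors. Therefore
\[ d\gamma(r,x)=s\cdot d\gamma(\tau,x)=s\cdot(xgV), \]
which does not depend on $\gamma$.
\end{proof}

\begin{theorem}\label{thmMain}
Let $\X$ be a Cartesian tangent category in which idempotents split, with any class of open maps. The following are equivalent:
\begin{enumerate}[(i)]
\item there is a commutative differential rig $R$ such that every differential bundle is a differential $R$-module, $R$ acts on itself by multiplication, and a map between differential bundles is linear if and only if it preserves the actions;
\item $\X$ has a scalar unit;
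\item $\X$ has a weak curve object for some test;
\item $\X$ has a weak curve object for the Euler test, with global solutions;
\item $\X$ has a weak curve object for uniform motion, with global solutions.
\end{enumerate}
The rig $R$ is unique up to isomorphism. For any weak curve object $C$, it is a retract of $TU$ for an open $U\to C$ containing $c_0$, and it represents the image of the idempotent $r\mapsto r*\tau$ on $K$.
\end{theorem}
\begin{proof}
Proposition \ref{propUnit} gives the equivalence of (i) and (ii), and hence the uniqueness of $R$. By Proposition \ref{propConverse}, (ii) implies (iv) and (v), each of which implies (iii). Proposition \ref{propSplit} shows that (iii) implies (ii), and gives the description of $R$.
\end{proof}

\section{Curve objects and their scalars}\label{secCurve}

We recall some terms from \cite{CCL}. A vector field $V$ on $M$ is \textbf{complete} if $(M,V,1_M)$ has a global solution. A \textbf{curve object} is a preinitial dynamical system for which $c_1$ is complete and $c_1T(c_1)c=c_1T(c_1)$. It is \textbf{total} if all vector fields are complete. It is \textbf{linearly complete} if a vector field $V^A$ on a differential bundle is complete whenever it is a linear map from $q$ to $T(q)$ over a complete vector field $V^M$. A \textbf{differential curve object} is a linearly complete curve object of the form $(C,\partial,\zeta)$, where $C$ is a differential object with a point $u$.

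\subsection{General curve objects}

\begin{corollary}\label{corCurve}
\begin{enumerate}[(i)]
\item Suppose idempotents split in $\X$. If $C$ is locally preinitial and the Euler system on each tangent bundle has a local solution, then $\X$ has a scalar unit.
\item If $C$ is a linearly complete curve object in any Cartesian tangent category $\X$, then the idempotent completion of $\X$ has a scalar unit. It is a retract of $TC$ and acts on every differential bundle of $\X$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) follows from Lemma \ref{lemPreinitial} and Theorem \ref{thmMain}.

For (ii), use the trivial class of open maps. Euler vector fields are linear over the zero field \cite[Proposition 5.8]{CCL}, and so are complete. Thus $C$ is a weak curve object in $\X$. The idempotent completion is a Cartesian tangent category with $T(M,e)=(TM,T(e))$, since the required limit cones are retracts of those in $\X$. The inclusion of $\X$ preserves limits, and hence differential bundles.

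It remains to check Definition \ref{defWeak} in the completion. Let $s:M'\to M$ and $t:M\to M'$ satisfy $st=1$, with $M$ in $\X$. The maps $T(s)$ and $T(t)$ preserve Euler fields, so $(1\x T(s))\gamma_MT(t)$ gives (Existence) for $M'$. For (Uniqueness), compose the two solutions with the split monic $T(s)$, reindex them along a split epic from an object of $\X$, and precompose $r$ and $x$ with another such split epic. By Lemma \ref{lemLocal}, the required equation reduces to (Uniqueness) in $\X$.
\end{proof}

\begin{example}
In the microlinear objects of a model of synthetic differential geometry, $D_\infty$ is a total curve object but is not a differential object (\cite{KR}, \cite[Remark 5.16]{CCL}). Its Euler flow is $(t,v)\mapsto e^tv$, so $r*v=rv$, and the construction returns the synthetic line.
\end{example}

\begin{example}\label{exCoalg}
Let $k$ be any field. Cocommutative $k$-coalgebras form a Cartesian tangent category with product $\otimes$ and $T=(-)^D$, where $D$ is spanned by a grouplike element and a primitive element \cite{CLL}. Idempotents split, and a vector field is a coderivation. Let $C=k[x]$ with $x$ primitive, let $c_0=1$, and let $c_1$ be multiplication by $x$.

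A solution of the system with coderivation $\xi$ and initial state $g$ must send $x^n\otimes y$ to $\xi^n(g(y))$. By the Leibniz formula this is a coalgebra map, so every system has exactly one solution. Also $c_1T(c_1)c=c_1T(c_1)$, because the corresponding map $D\otimes D\otimes C\to C$ is symmetric in the two copies of $D$. So $C$ is a total curve object, and Corollary \ref{corCurve} applies in every characteristic.
\end{example}

Although time need not be a rig, it has an exponential and divided powers with values in $R$. For $f:C\to R$, write $f':=c_1T(f)\hat p$. A curve object is a commutative monoid under the solution $\sigma_C$ of $c_1$, and the solution of each complete vector field is an action of this monoid \cite[Proposition 4.18, Theorem 4.19]{CCL}.

\begin{proposition}\label{propDivided}
Let $C$ be a linearly complete curve object and $(R,u)$ a scalar unit in $\X$.
\begin{enumerate}[(i)]
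\item There is a monoid map $e:(C,\sigma_C,c_0)\to(R,\cdot,u)$ with $e'=e$, and $(e\x1)\odot^A$ solves the Euler vector field of every differential bundle $A$.
\item For each $n\ge1$ there are maps $\delta_0,\dots,\delta_n:C\to R$ with $\delta_0=u$, and with $\delta_i'=\delta_{i-1}$ and $c_0\delta_i=\zeta$ for $i\ge1$. In the rig $\X(C,R)$ they satisfy $i!\,\delta_i=\delta_1^{\,i}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $e$ solve $(R,\la1,1\ra\mu,u)$. By \eqref{eqActMu}, $(e\x1)\odot^A$ solves the Euler field. For $A=R$, the action law evaluated at $u$ says that $e$ is a monoid map.

(ii) A map $f:C\to R$ is determined by $c_0f$ and $f'$, because $\la1,f\ra$ solves a system on $C\x R$ with vector field $\la\pi_0c_1,\la\pi_1,\pi_0f'\ra\mu\ra$. Take for the $\delta_i$ the components of the solution of the linear system $\dot x_0=0$, $\dot x_i=x_{i-1}$ on $R^{n+1}$, with initial state $(u,\zeta,\dots,\zeta)$.

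The product rule holds by \eqref{eqActMu}, since a derivative is the sum of its partial derivatives \cite[Proposition 2.10]{CC14}. By induction on $i\ge1$, the maps $i!\,\delta_i$ and $\delta_1^{\,i}$ both have derivative $i\,\delta_1^{\,i-1}$. Both vanish at $c_0$, so they are equal.
\end{proof}

\subsection{Differential curve objects}

When time is a differential object, we obtain an exact replacement for linear completeness in \cite[Theorem 5.39]{CCL}. Idempotents need not split here.

\begin{corollary}\label{corDiff}
Let $C$ be a differential object with a point $u$, and suppose $(C,\partial,\zeta)$ is locally preinitial. The following are equivalent:
\begin{enumerate}[(i)]
\item $(C,u)$ is a scalar unit;
\item the uniform motion system on every differential bundle has a global solution;
\item for some test, the test system on every tangent bundle has a local solution.
\end{enumerate}
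\end{corollary}
\begin{proof}
Proposition \ref{propConverse} shows that (i) implies (ii), which clearly implies (iii). Assume (iii), so that $C$ is a weak curve object. The map $\lambda:C\to TC$ is linear and $u\lambda=\tau$. By Proposition \ref{propStar}, the map $f:=\lambda*u:C\to C$ is linear and $uf=u$. Hence $\partial T(f)=f\partial$ and $\zeta f=\zeta$.

So $f$ and $1_C$ solve the same system, and they agree to first order. As $\lambda\in K(C)$, this gives $\lambda=\lambda T(f)=f\lambda$. Thus $f=1_C$, and Lemma \ref{lemRecognize} applies with $\nu=\lambda$.
\end{proof}

A differential curve object satisfies (iii) for the Euler test and the trivial class of open maps, so we recover the theorem of \cite{CCL}. The corollary also covers $\R$ in the category of polynomial maps, where linear completeness fails \cite[Remark 5.3]{CCL}. Further, suppose $(C,\partial,\zeta)$ is preinitial and the uniform motion systems have solutions. By Proposition \ref{propConverse} these solutions must be $\la\odot^A,\pi_1\ra$. So the action can indeed be defined by uniform motion, with no exponential available.

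\begin{corollary}\label{corChar}
If $\X$ has a differential curve object, then multiplication by each positive integer is invertible on every differential bundle.
\end{corollary}
\begin{proof}
In Proposition \ref{propDivided} we may take $R=C$, and then $\delta_1=1_C$. Evaluating at $u$ gives $n!\,(u\delta_n)=u$. So $n$ is invertible in the rig $\X(1,C)$, which acts on every differential bundle.
\end{proof}

Thus in positive characteristic the category of Example \ref{exCoalg} has no differential curve object at all: its tangent vector $\tau=x$ is nonzero and has finite additive order.

The next result strengthens \cite[Proposition 5.40]{CCL}. In the presence of a differential curve object, additivity alone implies linearity.

\begin{proposition}\label{propAdditive}
If $(R,u)$ is a scalar unit and $(R,\partial,\zeta)$ is preinitial, then every additive bundle morphism $f:A\to B$ between differential bundles is linear.
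\end{proposition}
\begin{proof}
The map $\lambda T(f)$ is vertical and lies over the zero section, so it equals $L\lambda$ for some $L:A\to B$. Additivity gives
\[ \mu T(f)=\la\pi_0f0,\pi_1\lambda T(f)\ra T(\sigma)=(f\x L)\mu. \]
So $f\x L:A_2\to B_2$ preserves the uniform motion fields, and $\iota(f\x L)=L\iota$. By Proposition \ref{propConverse} and uniqueness of solutions, $\odot^Af=(1\x L)\odot^B$. At $u$ this reads $f=L$.
\end{proof}

\subsection{The tangent space of time}

Theorem \ref{thmMain} exhibits $R$ as a retract of the tangent space $K$. We first give conditions under which the two coincide.

\begin{proposition}\label{propTangentSpace}
Suppose that idempotents split, that $C$ is a total curve object, and that every additive bundle morphism between differential bundles is linear. Then $\nu:R\to TC$ is the fibre of $p$ over $c_0$.
\end{proposition}
\begin{proof}
Use the uniform motion test and the trivial class of open maps. By Proposition \ref{propSplit}, we must show that $r*\tau=r$ for all $r\in K(X)$.

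Write $t+t'$ for $\la t,t'\ra\sigma_C$. By \cite[Lemma 4.15]{CCL}, $\sigma_Cc_1=(c_1\x0)T(\sigma_C)=(0\x c_1)T(\sigma_C)$. A tangent vector to $C\x C$ is the sum of its two components, and $T(\sigma_C)$ is linear. So for scalars $s,s'$ and for $r,r'\in K(X)$,
\begin{equation}\label{eqSum}
\la s\cdot(tc_1),s'\cdot(t'c_1)\ra T(\sigma_C)=(s+s')\cdot((t+t')c_1),\qquad\la r,r'\ra T(\sigma_C)=r+r'.
\end{equation}
Totality gives $h:C\x R\to C$ with $h(c_0,s)=c_0$ and $(c_1\x0)T(h)=\pi_1\cdot(hc_1)$. By \eqref{eqSum} and uniqueness of solutions in the variable $t$,
\begin{gather*}
h(t,u)=t,\qquad h(t,\zeta)=c_0,\\
h(t,s+s')=h(t,s)+h(t,s'),\qquad h(t+t',s)=h(t,s)+h(t',s).
\end{gather*}

Fix $r\in K(X)$ and put $\theta:=\la\pi_1r,\pi_00\ra T(h):R\x X\to TC$. Differentiating the first three identities along $r$, and using \eqref{eqSum}, shows that $\theta$ is an additive bundle morphism with $\la u,1\ra\theta=r$. So $\theta$ is linear. Its linearity equation at $u$ is
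\[ \la r0,u\lambda T(0)\ra T^2(h)=r\ell. \]
Composing with $c$ turns this into $rT(g)=r\ell$, where $g:=\la0_C,u\lambda\ra T(h):C\to TC$.

We have $gp=c_0$ and $c_0g=c_00$. Differentiating the fourth identity in $s$ along $u\lambda$ gives $\sigma_Cg=(g\x g)+$. Hence
\[ c_1T(g)=\la0_C,\tau\ra T(\sigma_Cg)=\la g0,\tau T(g)\ra T(+)=\la g0,\tau\ell\ra T(+)=\la g,\tau\ra\mu. \]
So $\la g,\tau\ra$ solves uniform motion on $TC$ with initial state $\tau\iota$. Therefore $g=E$, and $r*\tau=\{rT(g)\}=\{r\ell\}=r$.
\end{proof}

The following examples show that the hypothesis on additive maps cannot be dropped, and that totality cannot be weakened to linear completeness.

\begin{example}\label{exTwo}
Take $k$ of characteristic $2$ in Example \ref{exCoalg}. Then $K(1)$ is the set of primitive elements of $k[x]$, which contains $\tau=x$ and $x^2$. Define a $k$-linear map $F:C\to C$ by $F(x^{2n})=x^n$ and $F(x^{2n+1})=0$. It is a coalgebra map, since $\binom{2n}{2i}\equiv\binom ni\pmod2$. The map $T(F)$ sends $\tau$ to zero, and so it sends every $s\nu=s\cdot\tau$ to zero. However, it sends $x^2$ to $x$. Thus $x^2$ does not factor through $\nu$, although $C$ is total.
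\end{example}

\begin{example}\label{exBig}
For each $d\ge1$ we construct a linearly complete curve object whose tangent space is $\R^d$ and whose scalar unit is $\R$.

For $t\in(\R^d)^m$, let $\bar t\in\R^m$ list the first coordinates of its $m$ blocks. The category $\X_d$ has objects $[m,n]:=(\R^d)^m\x\R^n$, and its maps are those of the form
\[ (t,x)\mapsto(Lt,f(\bar t,x)), \]
where $L$ is a real matrix acting on the blocks and $f$ is smooth. Give it the usual tangent structure, counting all velocities as $x$-coordinates, so that $T[m,n]=[m,2n+dm]$. These maps are closed under composition, pairing, and $T$, and they include the structure maps. Whether a smooth map lies in $\X_d$ can be checked one block or $x$-coordinate at a time. So the usual tangent limits, and their images under powers of $T$, are limits in $\X_d$. Thus $\X_d$ is a Cartesian tangent category.

Let $C=[1,0]$ and $c_0=0$, and let $c_1$ be constant at the first basis vector $e_1$. A map $C\x X\to M$ in $\X_d$ is determined by its restriction to $\R e_1\x X$, so classical uniqueness makes $C$ preinitial. The field $c_1$ commutes with itself and is solved by addition. So $C$ is a curve object.

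For linear completeness, let $V^A$ be linear over $V^M$, and let $\gamma^M$ solve $V^M$. Since $\zeta V^A=V^MT(\zeta)$, the map $\beta:=(1\x q)\gamma^M\zeta$ solves $(A,V^A,q\zeta)$. We first solve $(TA,T(V^A)c,\lambda)$ by a map $\Gamma=(\beta,y)$. Write $(t_0,t,x)$ for a point of $C\x A$, and $J$ for the Jacobian matrix of $V^A$. The equation for the velocity $y$ is
\[ \partial y/\partial\bar t_0=J(\beta)\,y. \]
This is a linear equation whose coefficients and initial value are smooth functions of $(\bar t_0,\bar t,x)$. So it has a global solution of the same kind, and $\Gamma$ lies in $\X_d$. Both $\Gamma T(q)$ and $\beta q0$ solve $(TM,T(V^M)c,q0)$, so $\Gamma$ is vertical. By (B1), $\Gamma=\gamma\lambda$ for some $\gamma$. Since $V^AT(\lambda)=\lambda T(V^A)c$, cancelling $\lambda$ and $T(\lambda)$ shows that $\gamma$ solves $V^A$.

The tangent space $K$ is represented by $[0,d]$. The Euler flow is $(t_0,v)\mapsto e^{\bar t_0}v$, so $r*v=r_1v$, where $r_1$ is the first coordinate of $r$. For $d\ge2$ the operation $*$ on $K$ is noncommutative and has no right unit. By Lemma \ref{lemRecognize} the scalar unit is $[0,1]=\R$. This is preinitial, so additive bundle morphisms are linear by Proposition \ref{propAdditive}.
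\end{example}

\subsection{Notes on the hypotheses}

The construction of $R$ used existence of solutions, uniqueness of solutions, and the splitting of an idempotent. None of the three can be omitted. In these examples the class of open maps is trivial.

\begin{example}[Existence]
In the category of affine maps between the spaces $\R^n$, idempotents split, and $\R$ is both a curve object and a differential object. There is no scalar unit. Indeed, the action on $\R$ would be an affine map with $\zeta\cdot a=0$ and $u\cdot a=a$, so the coefficient of $a$ would be both $0$ and $1$.
\end{example}

\begin{example}[Uniqueness]
Consider the category with objects $G^n$, whose maps are tuples of real polynomials in noncommuting variables. Differentiate by substituting $x+\epsilon\dot x$, with $\epsilon$ central and $\epsilon^2=0$. This is a Cartesian differential category, and hence a Cartesian tangent category \cite[Proposition 4.7]{CC14}. Take as time $G$, with its Euler field and the point $1$. The Euler system on each tangent bundle has the global fibrewise solution $(t,x,v)\mapsto(x,tv)$.

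There is no scalar unit, even in the idempotent completion. If a retract of $G^n$ were one, its action on $G$ would give a polynomial $h(r,a)$ with $r\in G^n$. Left and right multiplication by a further variable $b$ are linear in $a$, so $b\,h(r,1)=h(r,b)=h(r,1)\,b$. Hence $h(r,1)$ is constant. But it is $0$ at $\zeta$ and $1$ at $u$.
\end{example}

\begin{example}[Splitting]
Take the full subcategory of $\X_1$ on $[0,0]$ and the objects $[m,n]$ with $m\ge1$. It is closed under products and the functors $T_n$. The argument of Example \ref{exBig} shows that $C$ is a linearly complete curve object in it. A differential object $A=[m,n]$ has $TA\cong A\x A$. As $m$ is an isomorphism invariant, this forces $m=2m$. So the only differential object is the terminal one, which is not a scalar unit because nonzero tangent vectors exist. Thus the idempotent completion is needed in Corollary \ref{corCurve}(ii).
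\end{example}

\section{Conclusion and further questions}

Up to splitting idempotents, having scalars is equivalent to being able to solve one linear equation locally, and uniquely to first order. The object of times need have no linear structure, and all choices of it lead to the same rig. We leave two questions open.
\begin{itemize}
\item Example \ref{exTwo} is total but has positive characteristic, while Example \ref{exBig} has characteristic zero but is not total. We do not know whether the tangent space of a total curve object must be the scalar unit when all positive integers are invertible.
\item Corollary \ref{corChar} is one constraint on the rig of points of a differential curve object. It would be interesting to know exactly which rigs occur.
\end{itemize}

\end{document}
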